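\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Stokes factors and the Cauchy--Pompeiu formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\god}{\g_{\mathrm{od}}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calD}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ol}[1]{\overline{#1}}

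\begin{document}

\begin{abstract}
Consider a connection $d-(Z/t^2+f/t)dt$ whose structure group is a complex,
affine algebraic group. Bridgeland and Toledano Laredo proved that the
logarithms of its Stokes factors are a universal Lie series in $f$ with
multilogarithmic coefficients, and that the inverse series is Joyce's
generating function. We give a short, self--contained proof. The Stokes
factors are obtained as residues from one application of the Cauchy--Pompeiu
formula, with no monodromy computation, and neither Tannaka duality nor
isomonodromic deformations are needed. We also confirm that the coefficients
of the inverse series are holomorphic on the whole of Joyce's domain.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\g$ be the Lie algebra of a complex, affine algebraic group $G$. A
semisimple element $Z\in\g$ and an element $f\in[Z,\g]$ determine a connection
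\begin{equation}\label{eq:nabla}
\nabla=d-\left(\frac{Z}{t^2}+\frac{f}{t}\right)dt
\end{equation}
on the trivial $G$--bundle over $\IP^1$. To all but finitely many rays
$r\subset\IC^*$ one can attach a canonical solution $Y_r$ of $\nabla$, and the
jumps of $Y_r$ across the remaining rays are the {\it Stokes factors}.

The main theorem of Bridgeland and Toledano Laredo \cite{BTL} expresses the
logarithms of these factors as a universal Lie series in the components of
$f$, with multilogarithms as coefficients. It also recovers $f$ from them by a
second Lie series, which had arisen in Joyce's work on counting invariants
\cite{Joyce}. The purpose of this paper is to give a simpler proof of this
theorem, for arbitrary $G$ and $Z$.

\subsection{}

The proof in \cite{BTL} follows the method of Balser--Jurkat--Lutz \cite{BJL}.
One writes $Y_r$ as the Laplace transform of a solution of a Fuchsian system,
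and pushes the ray of integration across the poles of that system one at a
time. This requires the local solutions at each pole, their monodromy, and a
regularised parallel transport between poles. In \'Ecalle's theory of
resurgence the Stokes factors are likewise read off from the singularities of
a Borel transform \cite{Ecalle,LR,Sauzin}.

\subsection{}

We shall not examine these singularities at all. Write $Y_r=H_re^{-Z/t}$. Both
$H_r$ and its inverse are Laplace transforms,
\[H_r=1+\int_r\Phi'(a)e^{-a/t}da,\qquad
H_{r'}^{-1}=1+\int_{r'}\Psi'(b)e^{-b/t}db.\]
Thus $H_{r'}^{-1}H_r-1$ consists of a double integral over the sector spanned
by $r$ and $r'$, and of a line integral along each of its two sides. Our main
observation is that {\it these are the three integrals in the Cauchy--Pompeiu
formula} for the function
\[a+b\longmapsto\Psi(b)f\Phi(a)e^{-(a+b)/t}.\]
Their sum is therefore a sum of residues, one at each eigenvalue of $\ad(Z)$
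in the sector, and the multilogarithms appear on multiplying out $\Psi f\Phi$.
The functions $\Phi$ and $\Psi$ are evaluated only on $r$ and $r'$, where they
are regular. Repeated or collinear eigenvalues need no separate treatment.

\subsection{}

The remaining steps are also brief. Differentiating with respect to the scale
of $f$ shows that $H_r$ takes values in $G$. This replaces the Tannaka duality
used in \cite{BTL}. The inverse series is given by a single recursion.
Finally, Cauchy's formula gives an integral for its coefficients $J_n$, and
Joyce's differential equation follows by differentiating under the integral
sign, rather than from the Jimbo--Miwa--Ueno theorem. The integral also shows
that $J_n$ is holomorphic across the hyperplanes $z_i+\cdots+z_j=0$ in Joyce's
domain, which was expected but left unproved in \cite[\S4.9]{BTL}.

\subsection{}

To our knowledge, the residue computation is new. Several of the surrounding
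ideas are not. The Laplace representation of $Y_r$ is classical \cite{BJL},
and Stokes data for reductive groups were introduced by Boalch \cite{Boalch}.
The expansion of $H_r$ over words, that of $H_r^{-1}$ over reversed words, and
the recursive inversion of such series belong to \'Ecalle's mould calculus
\cite{Ecalle,Sauzin}. The count of non--zero partial sums in
\S\ref{ss:series} also appears in \cite[\S3]{Sauzin}. Pairing a solution with
a dual solution is in the spirit of Pham's intersection pairing of thimbles
\cite{Pham}. Lemma \ref{ss:vanishing}, and the use of free nilpotent and
triangular groups as test cases, are as in \cite{BTL}.

Iterated Cauchy integrals like the one for $J_n$ are a standard tool for
inverse problems \cite{Dubrovin,Ecalle2,Fauvet,GMN}, and were applied to
Joyce's series for Lie algebras of vector fields in \cite{AP,FGS}. We claim
no novelty for the shape of that integral.

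\subsection{}

The results are stated in Section \ref{se:statements}. Section
\ref{se:Laplace} constructs $H_r$ and its inverse in an associative algebra,
and Section \ref{se:residue} contains the residue computation. We pass to the
group $G$ in Section \ref{se:group}, and treat the inverse series in Section
\ref{se:inverse}. No result of \cite{BTL} is assumed. Statements are referred
to by the number of their subsection.

\section{Irregular connections and the Stokes map}\label{se:statements}

This section fixes notation and states five theorems, which contain Theorems
2.5, 4.5, 4.7, 4.8 and 4.9 of \cite{BTL} respectively.

\subsection{Canonical solutions}\label{ss:canonical}

Let $\g_\zeta$ be the $\zeta$--eigenspace of $\ad(Z)$, and put
$\god=[Z,\g]=\bigoplus_{\zeta\neq0}\g_\zeta$. We write $f=\sum f_\zeta$
accordingly. A ray $r=\IR_{>0}e^{i\theta}$ is a {\it Stokes ray} if it
contains an eigenvalue of $\ad(Z)$ on $\g$, and is {\it admissible} otherwise.
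Set $\IH_r=\{t:\Re(te^{-i\theta})>0\}$.

\begin{thm}
For each admissible ray $r$, the connection $\nabla$ has exactly one
holomorphic fundamental solution $Y_r:\IH_r\to G$ such that $Y_re^{Z/t}\to1$
as $t\to0$ in $\IH_r$.
\end{thm}

The {\it Stokes factor} of a Stokes ray $\ell$ is the constant
$S_\ell=Y_{r'}^{-1}Y_r\in G$, where $r$ is a small clockwise and $r'$ a small
anticlockwise rotation of $\ell$.

\subsection{Iterated integrals}\label{ss:iterated}

For $p\in\IC$, let $\omega_p=dv/(p-v)$. Given a path $\gamma:[0,1]\to\IC$, set
\[\int_\gamma\omega_{p_1}\circ\cdots\circ\omega_{p_m}=
\int_{0<\tau_1<\cdots<\tau_m<1}\ \prod_{j=1}^m
\frac{\gamma'(\tau_j)\,d\tau_j}{p_j-\gamma(\tau_j)},\]
the empty integral being $1$. We use three elementary rules \cite{Chen}. The
integral is invariant under homotopies which fix the ends of $\gamma$ and
avoid the $p_j$. Reversing both the path and the order of the forms multiplies
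it by $(-1)^m$. If $\gamma$ is $\alpha$ followed by $\beta$, then
\begin{equation}\label{eq:Chen}
\int_\gamma\omega_{p_1}\circ\cdots\circ\omega_{p_m}=
\sum_{k=0}^m\int_\alpha\omega_{p_1}\circ\cdots\circ\omega_{p_k}
\int_\beta\omega_{p_{k+1}}\circ\cdots\circ\omega_{p_m}.
\end{equation}

The integral converges, and these rules persist, when the ends of $\gamma$ lie
among the $p_j$, provided that $\gamma(0)\neq p_1$ and $\gamma(1)\neq p_m$.
Indeed, induction on $k\geq1$ shows that
$\int_{\gamma(0)}^u\omega_{p_1}\circ\cdots\circ\omega_{p_k}$ is holomorphic
near $u=\gamma(0)$ and vanishes there, and the other end is symmetric.

\subsection{Formula for the Stokes factors}\label{ss:factors}

A {\it word} is a sequence $w=(z_1,\ldots,z_n)$ in $\IC^*$. We always write
\[s_j=z_1+\cdots+z_j,\qquad s(w)=s_n,\qquad f_w=f_{z_1}\cdots f_{z_n}.\]
Words are non--empty unless the contrary is stated.

\begin{defn}
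If $s(w)\neq0$, set
\[M(w)=2\pi i\int_C\omega_{s_1}\circ\cdots\circ\omega_{s_{n-1}},\]
where $C$ runs straight from $0$ to $s_n$, except for a small clockwise arc
around each $s_j$ in the interior of that segment.
\end{defn}

\begin{thm}
The Stokes factor $S_\ell$ is unipotent, and $\log S_\ell$ lies in
$\bigoplus_{\zeta\in\ell}\g_\zeta$. In every finite--dimensional rational
representation of $G$,
\begin{equation}\label{eq:S}
S_\ell=1+\sum_{s(w)\in\ell}M(w)f_w.
\end{equation}
The series converges absolutely, and uniformly for bounded $f$.
\end{thm}

\begin{remark}
Our $M(w)$ is $(-1)^{n-1}$ times the function $M_n$ printed in the arXiv
version of \cite{BTL}, where the sign in the reversal rule is omitted in
Lemma 7.1. The sign is needed. If $f=f_z$, then $S_\ell=\exp(2\pi if)$ for
$\ell=\IR_{>0}z$, which forces $M(z,z)=(2\pi i)^2/2$, and indeed
$\int_C\omega_z=\pi i$.
\end{remark}

\begin{remark}
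The series in \cite{BTL} are indexed by the roots $\alpha$ of a torus whose
Lie algebra contains $Z$. To obtain that form of any of our series, substitute
$f_\zeta=\sum_{\alpha(Z)=\zeta}f_\alpha$ and take weight components.
\end{remark}

\subsection{Formula for the Stokes map}\label{ss:map}

The {\it Stokes map} $\calS:\god\to\god$ sends $f$ to
$\epsilon=\sum_\ell\log S_\ell$. Set $L(w)=0$ if $s(w)=0$, and otherwise
\[L(w)=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}
\sum_{\substack{w=w_1\cdots w_k\\ s(w_j)\in\IR_{>0}s(w)}}
M(w_1)\cdots M(w_k),\]
where $w_1\cdots w_k$ denotes concatenation.

A function $F$ on words is a {\it Lie transform} if, for every $w$,
\[F[w](x_1,\ldots,x_n)=\sum_{\sigma\in\Sym_n}
F(z_{\sigma(1)},\ldots,z_{\sigma(n)})\,x_{\sigma(1)}\cdots x_{\sigma(n)}\]
is a Lie polynomial in the free variables $x_1,\ldots,x_n$. In that case
$\sum F(w)f_w$ is a Lie series, because its part of degree $n$ is
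$\frac{1}{n!}\sum_wF[w](f_{z_1},\ldots,f_{z_n})$.

\begin{thm}
The function $L$ is a Lie transform, and
\begin{equation}\label{eq:L}
\calS(f)=\sum_wL(w)f_w.
\end{equation}
The series converges absolutely, and uniformly for bounded $f$.
\end{thm}

\subsection{The inverse series}\label{ss:inverse}

It follows that $\calS$ is holomorphic, with $\calS(0)=0$ and differential
$2\pi i$ at $0$. It therefore has a holomorphic local inverse. Define $J$ by
$J(z)=1/2\pi i$ on words of length one and, on longer words, by
\begin{equation}\label{eq:recursion}
J(w)=-\frac{1}{2\pi i}\sum_{k\geq2}\
\sum_{\substack{w=w_1\cdots w_k\\ s(w_j)\neq0}}
L\big(s(w_1),\ldots,s(w_k)\big)\,J(w_1)\cdots J(w_k).
\end{equation}

\begin{thm}
The function $J$ is a Lie transform, and vanishes when $s(w)=0$. The Taylor
series of $\calS^{-1}$ at $0$ is
\begin{equation}\label{eq:J}
f=\sum_wJ(w)\epsilon_w.
\end{equation}
\end{thm}

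\begin{remark}
Iterating \eqref{eq:recursion} writes $J(w)$ as a sum over plane rooted trees
with leaves $z_1,\ldots,z_n$ and at least two inputs at each vertex. Label
each edge by the sum of the leaves above it, and discard trees with a zero
label. Each leaf then contributes a factor $1/2\pi i$, and each vertex with
inputs $\zeta_1,\ldots,\zeta_k$ a factor $-L(\zeta_1,\ldots,\zeta_k)/2\pi i$.
\end{remark}

\subsection{The functions $J_n$}\label{ss:Jn}

Let $J_n$ be the restriction of $J$ to words of length $n$, let
$R_j=\IR_{>0}z_j^{-1}$, oriented away from $0$, and set
\[\calD_n=\{w\in(\IC^*)^n:z_j/z_{j+1}\notin\IR_{>0}\text{ for }1\leq j<n\}.\]

\begin{thm}
On $\calD_n$, the function $J_n$ is holomorphic and equal to $s_nI_n$, where
\begin{equation}\label{eq:I}
I_n(w)=\frac{1}{(2\pi i)^n}\int_{R_1\times\cdots\times R_n}
\frac{e^{-z_1x_1-\cdots-z_nx_n}\,dx_1\cdots dx_n}
{(x_1-x_2)\cdots(x_{n-1}-x_n)}.
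\end{equation}
It satisfies there
\begin{equation}\label{eq:PDE}
dJ_n=\sum_{j=1}^{n-1}J_j(z_1,\ldots,z_j)\,J_{n-j}(z_{j+1},\ldots,z_n)\,
d\log\frac{s_n-s_j}{s_j}.
\end{equation}
\end{thm}

\begin{remark}
Joyce's functions $F_n$ are constructed on $\calD_n$ as holomorphic solutions
of \eqref{eq:PDE} which vanish when $s_n=0$, starting from $F_1=1/2\pi i$
\cite[\S3.2]{Joyce}. Now $\calD_n$ is connected and, for $n\geq2$, contains a
word with $s_n=0$, namely the list of $n$th roots of unity. By induction,
$J_n=F_n$ on $\calD_n$.
\end{remark}

\section{Laplace transform}\label{se:Laplace}

In this section, we solve the equation for $H_r$ and the adjoint equation in
an associative algebra.

\subsection{}\label{ss:algebra}

Let $A$ be a finite--dimensional normed algebra with unit, and $D$ a
diagonalisable derivation of $A$, with eigenspaces $A_\zeta$. We call the
eigenvalues of $D$ {\it weights}, and say that a ray is {\it free} if it
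contains no weight. For any ray $r$, the subalgebra
$A_r=\bigoplus_{\zeta\in r}A_\zeta$ is nilpotent. Fix
$f=\sum_{\zeta\neq0}f_\zeta\in A$, and set $|f|=\sum\|f_\zeta\|$.

The operator
\[\delta=t^2\frac{d}{dt}-D\]
is a derivation on $A$--valued functions. If $D=\ad(Z)$, then $He^{-Z/t}$ is a
solution of $\nabla$ precisely when $\delta H=tfH$.

\subsection{}\label{ss:vanishing}

All our uniqueness arguments rest on the following fact.

\begin{lemma}
Suppose that $X:\IH_r\to A$ satisfies $\delta X=0$, and that $X\to0$ as
$t\to0$ in $\IH_r$. Then $X$ takes values in $A_r$. The same holds with $A$
replaced by its quotient by a $D$--stable subspace.
\end{lemma}
\begin{proof}
The component of $X$ of weight $\zeta$ is $e^{-\zeta/t}$ times a constant. If
$\zeta\notin r$, then $\Re(\zeta/t)\leq0$ along some ray in $\IH_r$, so the
constant is zero.
\end{proof}

\subsection{}\label{ss:series}

Let $\Omega\subset\IC$ be the complement of the half--lines
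$[1,\infty)\zeta$, where $\zeta$ ranges over the non--zero weights. In sums
over words we retain only those with $f_w\neq0$, so that every sum of
consecutive letters of $w$ is a weight. For $u\in\Omega$, set
\[\psi_w(u)=\int_{[0,u]}\omega_{s_1}\circ\cdots\circ\omega_{s_n},\qquad
\phi_w(u)=(-1)^n\psi_{(z_n,\ldots,z_1)}(u).\]
These functions are holomorphic on $\Omega$ and vanish at $0$, by
\S\ref{ss:iterated}. For the empty word, both are equal to $1$.

\begin{lemma}
The series $\Phi=1+\sum\phi_wf_w$ and $\Psi=1+\sum\psi_wf_w$ converge
absolutely, and locally uniformly in $u\in\Omega$ and $f$. They satisfy
\begin{equation}\label{eq:Borel}
(u-D)\Phi'=f\Phi,\qquad (u-D)\Psi'=-\Psi f.
\end{equation}
On a closed sector containing no non--zero weight, $\Phi,\Psi$ and their first
derivatives are $O(\exp(B|u|^{1/2}))$ for some $B$, uniformly for bounded $f$.
\end{lemma}
\begin{proof}
It suffices to treat $\Psi$, since $\Phi$ is the corresponding series for $-f$
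in the opposite algebra. Let $\Omega'\subset\Omega$ be closed in $\IC$ and
star--shaped about $0$. Choose $c\geq1$ such that $|v|^{1/2}\leq c|\zeta-v|$
for all $v\in\Omega'$ and all weights $\zeta\neq0$. We claim that, on
$\Omega'$,
\[|\psi_w(u)|\leq(2c)^n\,\frac{|u|^{k/2}}{k!},\]
where $k$ is the number of non--zero terms among $s_1,\ldots,s_n$. Indeed,
\begin{equation}\label{eq:psi'}
\psi_w'(v)=\frac{\psi_{(z_1,\ldots,z_{n-1})}(v)}{s_n-v}.
\end{equation}
By induction on $n$, this is bounded by $c(2c)^{n-1}|v|^{k/2-1}/(k-1)!$,
whether or not $s_n$ vanishes. Integration gives the claim.

Since $s_1\neq0$ and $s_j\neq s_{j+1}$, we have $n\leq2k$. The series $\Psi$
is therefore dominated by
\[\sum_{k\geq0}\frac{|u|^{k/2}}{k!}\sum_{n\leq2k}(2c|f|)^n
\leq\exp\big((1+2c|f|)^2|u|^{1/2}\big).\]
Equation \eqref{eq:Borel} follows from \eqref{eq:psi'} and $Df_w=s_nf_w$. It
gives the bound on $\Psi'$, as $(u-D)^{-1}$ is bounded for large $u$.
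\end{proof}

\subsection{}\label{ss:H}

For a free ray $r$, oriented away from $0$, and $t\in\IH_r$, set
\begin{equation}\label{eq:HK}
H_r=1+\int_r\Phi'(u)e^{-u/t}du,\qquad K_r=1+\int_r\Psi'(u)e^{-u/t}du.
\end{equation}
By Lemma \ref{ss:series}, these are holomorphic in $t$ and $f$.

\begin{prop}
We have $\delta H_r=tfH_r$ and $K_r=H_r^{-1}$. As $t\to0$ in $\IH_r$,
\begin{equation}\label{eq:asymptotics}
H_r=1+t\Phi'(0)+O(t^2),
\end{equation}
uniformly for bounded $f$.
\end{prop}
\begin{proof}
By \eqref{eq:Borel} and an integration by parts,
\[\delta H_r=\int_r(u-D)\Phi'(u)e^{-u/t}du=f\int_r\Phi(u)e^{-u/t}du=tfH_r.\]
Fix a small rotation of $r$ in each direction. There is an $\eta>0$ such that,
for every $t\in\IH_r$, we have $\Re(u/t)\geq\eta|u/t|$ along one of these two
rays. By Cauchy's theorem we may integrate along that ray instead of $r$. Then
\eqref{eq:asymptotics} follows from
$\Phi'(u)-\Phi'(0)=O(|u|\exp(B|u|^{1/2}))$.

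In the same way, $\delta K_r=-tK_rf$ and $K_r\to1$. Lemma \ref{ss:vanishing}
now applies to $K_rH_r-1$, which vanishes since $A_r=0$.
\end{proof}

\section{Computation of the Stokes factors}\label{se:residue}

We keep the setting of \S\ref{ss:algebra}, and compare the solutions attached
to two different rays.

\subsection{}\label{ss:residue}

Let $r,r'$ be free rays, with $r'$ an anticlockwise rotation of $r$ through an
angle in $(0,\pi)$, and let $\Sigma$ be the open sector between them. Each
$u\in\ol\Sigma$ is uniquely a sum $a+b$ with $a\in r\cup\{0\}$ and
$b\in r'\cup\{0\}$. We write $\zeta=a_\zeta+b_\zeta$ for this decomposition of
a weight $\zeta\in\Sigma$.

\begin{thm}
For $t\in\IH_r\cap\IH_{r'}$,
\[H_{r'}^{-1}H_r=1+2\pi i\sum_{\zeta\in\Sigma}e^{-\zeta/t}
\big(\Psi(b_\zeta)f\Phi(a_\zeta)\big)_\zeta.\]
\end{thm}
\begin{proof}
The function $E(u)=\Psi(b)f\Phi(a)e^{-u/t}$ is smooth on $\ol\Sigma$, and
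decays exponentially together with its first derivatives. The Cauchy--Pompeiu
formula, that is, Stokes' theorem on $\Sigma$ with a small disc about $\zeta$
removed, gives for its component of weight $\zeta$
\[\int_{\partial\Sigma}\frac{E_\zeta\,du}{u-\zeta}
-\int_\Sigma\frac{dE_\zeta\wedge du}{u-\zeta}=
\begin{cases}2\pi i\,E_\zeta(\zeta)&\text{if }\zeta\in\Sigma,\\
0&\text{otherwise.}\end{cases}\]
The only weight on $\partial\Sigma$ is the vertex $\zeta=0$. It contributes
nothing because $E_0(0)=f_0=0$. Summing over all weights,
\begin{equation}\label{eq:CP}
\int_{\partial\Sigma}(u-D)^{-1}E\,du-\int_\Sigma(u-D)^{-1}dE\wedge du
=2\pi i\sum_{\zeta\in\Sigma}E_\zeta(\zeta).
\end{equation}

By \eqref{eq:Borel}, $(u-D)^{-1}E$ equals $\Phi'(a)e^{-a/t}$ on $r$ and
$-\Psi'(b)e^{-b/t}$ on $r'$. Since $\partial\Sigma$ runs out along $r$ and in
along $r'$, the first term of \eqref{eq:CP} is $(H_r-1)+(K_{r'}-1)$.

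Next, $-dE\wedge du=(\partial_b-\partial_a)E\,da\wedge db$, and
$\partial_b-\partial_a$ annihilates $e^{-u/t}$. Using \eqref{eq:Borel} again,
and the fact that $D$ is a derivation,
\begin{align*}
(\partial_b-\partial_a)\big(\Psi(b)f\Phi(a)\big)
&=\Psi'(b)\cdot(a-D)\Phi'(a)+\big((b-D)\Psi'(b)\big)\cdot\Phi'(a)\\
&=(u-D)\big(\Psi'(b)\Phi'(a)\big).
\end{align*}
The coordinates $(|a|,|b|)$ on $\Sigma$ are positively oriented. The second
term of \eqref{eq:CP}, with its sign, is therefore
\[\int_{r'}\int_r\Psi'(b)\Phi'(a)e^{-(a+b)/t}\,da\,db=(K_{r'}-1)(H_r-1).\]
The two terms add up to $K_{r'}H_r-1$, and $K_{r'}=H_{r'}^{-1}$.
\end{proof}

\subsection{}\label{ss:jump}

Now let $\ell$ be any ray, and take $r,r'$ on either side of it, so close that
all non--zero weights in $\ol\Sigma$ lie on $\ell$.

\begin{cor}
The element $S_\ell=e^{D/t}(H_{r'}^{-1}H_r)$ of $1+A_\ell$ is given by
\eqref{eq:S}. The series converges absolutely, and uniformly for bounded $f$.
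\end{cor}
\begin{proof}
Let $\zeta=a+b$ be a weight on $\ell$, and multiply out the absolutely
convergent series in $\Psi(b)f\Phi(a)$. If $s(w)=\zeta$, the coefficient of
$f_w$ is
\begin{equation}\label{eq:coefficient}
\sum_{k=1}^n\psi_{(z_1,\ldots,z_{k-1})}(b)\,\phi_{(z_{k+1},\ldots,z_n)}(a).
\end{equation}
The substitution $v\mapsto\zeta-v$ turns $\omega_{\zeta-p}$ into $\omega_p$.
Together with the reversal rule, it gives
\[\phi_{(z_{k+1},\ldots,z_n)}(a)=
\int_{[b,\zeta]}\omega_{s_k}\circ\cdots\circ\omega_{s_{n-1}}.\]
By \eqref{eq:Chen}, the sum \eqref{eq:coefficient} is thus the integral of
$\omega_{s_1}\circ\cdots\circ\omega_{s_{n-1}}$ along the broken line from $0$
through $b$ to $\zeta$. This line lies to the left of $[0,\zeta]$, as do the
arcs of the path $C$ of \S\ref{ss:factors}. The $s_j$ are weights, so none
lies between the two paths. Hence \eqref{eq:coefficient} equals
$M(w)/2\pi i$.
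\end{proof}

\begin{remark}
Only the last step requires $\Sigma$ to be thin. With the broken line as the
path of integration, the same formula computes $e^{D/t}(H_{r'}^{-1}H_r)$ for
any sector as in \S\ref{ss:residue}. Taking $\Sigma$ close to a half--plane
gives the Stokes multipliers, which are treated separately in
\cite[\S5]{BTL}.
\end{remark}

\section{Reduction of the structure group}\label{se:group}

We show in this section that $H_r$ takes values in $G$, and deduce Theorems
\ref{ss:canonical}, \ref{ss:factors} and \ref{ss:map}. We use the fact that
the logarithm of a unipotent element of a complex linear algebraic group lies
in its Lie algebra \cite[\S15]{Hu}.

\subsection{}\label{ss:group}

Let $G$ be an algebraic subgroup of $A^\times$ whose Lie algebra $\g\subset A$
is stable under $D$ and contains $f$.

\begin{prop}
If $r$ is free, $H_r$ takes values in the identity component $G^\circ$. For
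every ray $\ell$, we have $\log S_\ell\in\g\cap A_\ell$.
\end{prop}
\begin{proof}
Replace $f$ by $\lambda f$, with $\lambda\in\IC$, and set
\[X=(\partial_\lambda H_r)H_r^{-1}=\sum_{n\geq0}X_n(t)\lambda^n.\]
By Proposition \ref{ss:H} and Cauchy's estimates in $\lambda$, each $X_n$
tends to $0$ as $t\to0$ in $\IH_r$. Differentiating
$\delta H_r=\lambda tfH_r$ gives $\delta X=tf+\lambda t[f,X]$, that is
\[\delta X_0=tf,\qquad\delta X_n=t[f,X_{n-1}]\quad(n\geq1).\]
By induction on $n$ and Lemma \ref{ss:vanishing}, the image of $X_n$ in $A/\g$
is zero. For fixed $t$, the curve $\lambda\mapsto H_r$ thus starts at $1$ and
has logarithmic derivative in $\g$, so it stays in $G^\circ$.

The automorphism $e^{D/t}$ of $A$ preserves $\g$, and hence $G^\circ$.
Therefore $S_\ell$ lies in $G\cap(1+A_\ell)$, which proves the second claim.
\end{proof}

\subsection{Proof of Theorems \ref{ss:canonical} and \ref{ss:factors}}

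Let $V$ be a faithful representation of $G$, and take $A=\End(V)$ and
$D=\ad(Z)$. Given a ray $\ell$, choose $r,r'$ as in \S\ref{ss:jump}.

Suppose that $\ell$ is admissible, so that $\g\cap A_\ell=0$. By Proposition
\ref{ss:group}, $S_\ell=1$. Thus $H_r$ and $H_{r'}$ glue to a $G$--valued
function $H$ on $\IH_r\cup\IH_{r'}\supset\IH_\ell$, and $Y_\ell=He^{-Z/t}$ is
the required solution. If $\widetilde He^{-Z/t}$ is another, Lemma
\ref{ss:vanishing} shows that $\widetilde H^{-1}H$ takes values in
$G\cap(1+A_\ell)$. Its logarithm lies in $\g\cap A_\ell=0$, so
$\widetilde H=H$.

If $\ell$ is a Stokes ray, then $Y_{r'}^{-1}Y_r=e^{D/t}(H_{r'}^{-1}H_r)$.
Corollary \ref{ss:jump} and Proposition \ref{ss:group} give Theorem
\ref{ss:factors} in $V$. This suffices, since every representation is a direct
summand of a faithful one.\qed

\subsection{Proof of Theorem \ref{ss:map}}

In any algebra $A$ as in \S\ref{ss:algebra}, the logarithm is a polynomial map
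on $1+A_\ell$. Substituting \eqref{eq:S} into it gives
\[\log S_\ell=\sum_{s(w)\in\ell}L(w)f_w,\]
with the same convergence. Take $A=\End(V)$ and sum over the finitely many
rays which are not free. The admissible ones contribute zero, so we obtain
\eqref{eq:L}.

Now fix $w=(z_1,\ldots,z_n)$. Let $A$ be the free algebra on $x_1,\ldots,x_n$
modulo monomials of degree greater than $n$, with $Dx_j=z_jx_j$. Let $\g$ be
the Lie subalgebra generated by the $x_j$, let $G=\exp\g$, and take
$f=x_1+\cdots+x_n$. By Proposition \ref{ss:group}, $\sum_\ell\log S_\ell$ lies
in $\g$. So does its component of degree one in each variable, which is
$L[w](x_1,\ldots,x_n)$.\qed

\section{Inversion of the Stokes map}\label{se:inverse}

It remains to prove the two theorems about $J$. The first is formal, and the
second is a calculation with triangular matrices.

\subsection{Proof of Theorem \ref{ss:inverse}}

If $s(w)=0$, every value of $L$ in \eqref{eq:recursion} is zero, so $J(w)=0$.
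For $P\subset\{1,\ldots,n\}$, let $w_P$ and $x_P$ be the corresponding
subsequences of $w$ and $(x_1,\ldots,x_n)$. Symmetrising \eqref{eq:recursion}
gives
\[J[w]=-\frac{1}{2\pi i}\sum
L[s(w_{P_1}),\ldots,s(w_{P_k})]
\big(J[w_{P_1}](x_{P_1}),\ldots,J[w_{P_k}](x_{P_k})\big),\]
summed over unordered partitions of $\{1,\ldots,n\}$ into $k\geq2$ blocks with
$s(w_{P_j})\neq0$. By induction on $n$, this is a Lie polynomial.

Hence \eqref{eq:J} is a formal power series from $\god$ to $\god$. When it is
substituted into \eqref{eq:L}, the coefficient of $\epsilon_w$ is
\[\sum_{k\geq1}\ \sum_{\substack{w=w_1\cdots w_k\\ s(w_j)\neq0}}
L\big(s(w_1),\ldots,s(w_k)\big)\,J(w_1)\cdots J(w_k).\]
This is $1$ for words of length one and, by \eqref{eq:recursion}, zero for all
others. The series \eqref{eq:J} is thus a formal right inverse of $\calS$, and
so is the Taylor series of $\calS^{-1}$.\qed

\subsection{}\label{ss:I}

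We first establish the properties of the integral \eqref{eq:I}.

\begin{lemma}
The integral $I_n$ converges absolutely and is holomorphic on $\calD_n$. The
functions $s_nI_n$ satisfy \eqref{eq:PDE}.
\end{lemma}
\begin{proof}
Since $R_j\neq R_{j+1}$, there is a constant $c>0$, locally uniform in $w$,
such that
\[|x_j-x_{j+1}|\geq c\max(|x_j|,|x_{j+1}|)
\geq c\,|x_j|^{1-j/n}|x_{j+1}|^{j/n}.\]
The denominator in \eqref{eq:I} is therefore at least
$c^{n-1}\prod_j|x_j|^{1-1/n}$ in modulus, which gives convergence. The
substitution $x_j=y_j/z_j$, with $y_j>0$, shows that $I_n$ is holomorphic and
homogeneous of degree $-1$.

By Cauchy's theorem, the rays $R_j$ may be held fixed when $w$ varies
slightly. Use $s_1,\ldots,s_n$ as coordinates, so that
\[\sum_jz_jx_j=s_nx_n+\sum_{j<n}s_j(x_j-x_{j+1}).\]
For $j<n$, differentiation in $s_j$ cancels the factor $x_j-x_{j+1}$, and the
integral splits:
\[\frac{\partial I_n}{\partial s_j}=-Q_j,\qquad
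Q_j=I_j(z_1,\ldots,z_j)\,I_{n-j}(z_{j+1},\ldots,z_n).\]
Euler's relation then gives
$\partial(s_nI_n)/\partial s_n=\sum_{j<n}s_jQ_j$. Hence
\[d(s_nI_n)=\sum_{j<n}Q_j\,(s_j\,ds_n-s_n\,ds_j)
=\sum_{j<n}s_j(s_n-s_j)\,Q_j\;d\log\frac{s_n-s_j}{s_j}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{ss:Jn}}

Fix $w\in\calD_n$. By Lemma \ref{ss:I}, we need only show that
$J(w)=s_nI_n(w)$. Let $A$ be the algebra of upper triangular matrices with
rows and columns indexed by $0,\ldots,n$, let $G=A^\times$, and set
\[Z=-\diag(0,s_1,\ldots,s_n),\qquad\epsilon=e_{01}+e_{12}+\cdots+e_{n-1,n},\]
where the $e_{jk}$ are the matrix units. Thus $e_{j-1,j}$ has weight $z_j$ for
$D=\ad(Z)$. All our series terminate in $A$. The element $f$ defined by
\eqref{eq:J} therefore satisfies $\calS(f)=\epsilon$, and its $(0,n)$ entry is
$J(w)$.

No ray contains two consecutive letters of $w$, so each
$\log S_\ell=\sum_{z_j\in\ell}e_{j-1,j}$ has square zero. With $x=1/t$ and
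$r,r'$ as in \S\ref{ss:jump}, it follows that
\[H_r=H_{r'}\Big(1+\sum_{z_j\in\ell}e^{-z_jx}e_{j-1,j}\Big).\]
Let $h_j(x)$ be the $(0,j)$ entry of $H_r(1/x)$, for a free ray $r$ close to
the ray through $1/x$. Then $h_0=1$. For $j\geq1$, the function $h_j$ is well
defined and holomorphic on $\IC^*\setminus R_j$, and continues analytically
across $R_j$ from either side. Since inversion exchanges the two sides of a
ray, its anticlockwise boundary value exceeds the clockwise one by
$e^{-z_jx}h_{j-1}(x)$.

By \eqref{eq:psi'}, each of the finitely many terms of $\Phi$ grows at most
like a power of $\log|u|$ along a free ray. By \eqref{eq:Borel},
$|u|^{1/2}\Phi'(u)$ is bounded on that ray. Hence $|x|^{1/2}(H_r-1)$ is
bounded on each sector about $r$ of opening less than $\pi$. Finitely many
such sectors suffice to define $h_j$, so $|x|^{1/2}h_j(x)$ is bounded for
$j\geq1$. Small and large circles therefore contribute nothing to Cauchy's
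formula on $\IC^*\setminus R_j$, which reads
\[h_j(x)=\frac{1}{2\pi i}\int_{R_j}\frac{e^{-z_jy}h_{j-1}(y)}{y-x}\,dy.\]

Iterating this, we find that $xh_n(x)\to-I_n(w)$ as $x\to\infty$ along $-R_n$.
By \eqref{eq:asymptotics}, this limit is the $(0,n)$ entry of $\Phi'(0)$.
Finally, \eqref{eq:Borel} at $u=0$ gives $f=-D\Phi'(0)$, and $e_{0n}$ has
weight $s_n$. Thus $J(w)=s_nI_n(w)$.\qed

\begin{thebibliography}{99}

\bibitem{AP} S. Alexandrov and B. Pioline, {\it Heavenly metrics, BPS indices
and twistors}, {\sf arXiv:2104.10540}.

\bibitem{BJL} W. Balser, W. B. Jurkat, and D. A. Lutz, {\it On the reduction
of connection problems for differential equations with an irregular singular
point to ones with only regular singularities, I}, SIAM J. Math. Anal.
{\bf 12} (1981), 691--721.

\bibitem{Boalch} P. P. Boalch, {\it $G$--bundles, isomonodromy, and quantum
Weyl groups}, Int. Math. Res. Not. {\bf 2002}, 1129--1166.

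\bibitem{BTL} T. Bridgeland and V. Toledano Laredo, {\it Stokes factors and
multilogarithms}, J. Reine Angew. Math. {\bf 682} (2013), 89--128. Numbering
refers to {\sf arXiv:1006.4623}.

\bibitem{Chen} K.-T. Chen, {\it Iterated path integrals}, Bull. Amer. Math.
Soc. {\bf 83} (1977), 831--879.

\bibitem{Dubrovin} B. Dubrovin, {\it Geometry of 2d topological field
theories}, {\sf hep-th/9407018}.

\bibitem{Ecalle} J. \'Ecalle, {\it Les fonctions r\'esurgentes}, vols. I--III.
Publ. Math. Orsay, 1981 and 1985.

\bibitem{Ecalle2} J. \'Ecalle, {\it Twisted resurgence monomials and
canonical--spherical synthesis of local objects}. Analyzable functions and
applications, Contemp. Math. {\bf 373}, AMS, 2005.

\bibitem{Fauvet} F. Fauvet, {\it Ecalle's paralogarithmic resurgence monomials
and effective synthesis}, {\sf arXiv:2007.09708}.

\bibitem{FGS} S. A. Filippini, M. Garcia-Fernandez, and J. Stoppa, {\it
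Stability data, irregular connections and tropical curves},
{\sf arXiv:1403.7404}.

\bibitem{GMN} D. Gaiotto, G. W. Moore, and A. Neitzke, {\it Four--dimensional
wall--crossing via three--dimensional field theory}, Comm. Math. Phys.
{\bf 299} (2010), 163--224.

\bibitem{Hu} J. E. Humphreys, {\it Linear algebraic groups}. Graduate Texts in
Mathematics 21, Springer--Verlag, 1975.

\bibitem{Joyce} D. Joyce, {\it Holomorphic generating functions for invariants
counting coherent sheaves on Calabi--Yau 3--folds}, Geom. Topol. {\bf 11}
(2007), 667--725.

\bibitem{LR} M. Loday-Richaud and P. Remy, {\it Resurgence, Stokes phenomenon
and alien derivatives for level--one linear differential systems},
{\sf arXiv:1006.2613}.

\bibitem{Pham} F. Pham, {\it La descente des cols par les onglets de
Lefschetz, avec vues sur Gauss--Manin}, Ast\'erisque {\bf 130} (1985), 11--47.

\bibitem{Sauzin} D. Sauzin, {\it Mould expansions for the saddle--node and
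resurgence monomials}, {\sf arXiv:0712.2337}.

\end{thebibliography}
\end{document}
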